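# Classification and moduli spaces for the boundary Yamabe equation with collinear singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension $n\ge3$, the complete scalar-flat conformal metrics with boundary mean curvature one on a ball punctured at finitely many points of a diameter. Such a metric is determined by the weights of its interior poles and by its asymptotic model at one endpoint of the diameter. The sign of a single continuous function decides which data occur. If there are $N$ punctures and at least one lies on the boundary, the moduli space is homeomorphic to an open subset of $\mathbb R^N$, all its elements are nondegenerate, and the weights fill an open convex set. For one interior and one boundary puncture we find the moduli space explicitly. For one interior and two boundary punctures it is an open three-ball. No smallness of weights or necksizes is assumed.

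## 1. Introduction

Singular solutions of Yamabe-type equations with two Fowler ends are now well understood. With more singular points, the known results are mostly constructive or local. Schoen [16] and Mazzeo–Pacard [13] constructed solutions on the punctured sphere, and Ao–DelaTorre–González–Wei [2] did so for the fractional equation. Mazzeo–Pollack–Uhlenbeck [14] proved that the moduli space with $N$ punctures is a real-analytic variety, and a manifold of dimension $N$ near each nondegenerate solution. This leaves open which solutions are nondegenerate, which data determine a solution, and what the whole moduli space looks like. We address these questions for the boundary Yamabe equation when the punctures are collinear.

Throughout,
$$n\ge3,\qquad a=\frac{n-2}{2},\qquad p=\frac n{n-2},\qquad\text{so that } a(p-1)=1 .$$
Let $\Lambda$ be a finite subset of a diameter of the closed unit ball. Denote by $\mathcal M_\Lambda$ the space of complete conformal metrics on the complement of $\Lambda$ that are scalar flat and have boundary mean curvature one. It carries the topology of locally uniform convergence.

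We map the ball to $\mathbb R^n_+=\{X=(x,y):y>0\}$ so that the diameter becomes the axis $\{x=0\}$, with endpoints $0$ and $\infty$. The interior punctures become $P_j=(0,y_j)$ with $y_j=e^{t_j}$, $1\le j\le k$. We assume $k\ge1$. The metric is $U^{2/a}|dX|^2$, where $U>0$ is a classical solution of
$$
\begin{cases}
\Delta U=0&\text{in }\mathbb R^n_+\setminus\{P_1,\dots,P_k\},\\
-\partial_yU=aU^p&\text{on }\mathbb R^{n-1}\setminus\{0\}.
\end{cases}\tag{1.1}
$$
By Bôcher's theorem,
$$U(X)=\tfrac12\mu_j(2y_j)^a|X-P_j|^{2-n}+O(1)\qquad\text{near }P_j.\tag{1.2}$$
We call $\mu=(\mu_1,\dots,\mu_k)$ the *weight* of $U$. A *solution* will mean a positive solution of (1.1) with all $\mu_j>0$. Each $P_j$ is then an asymptotically flat end. Each of $0$ and $\infty$ is either removable or a complete end.

The case without poles was settled by Jin–Liao–Xiong [11] and by Bogo [3]. Represent an axially symmetric $U$ by
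$$w(t)=e^{at}u(e^t),\qquad u(|x|)=U(x,0).$$
The positive axially symmetric solutions without poles form a set $\mathcal S=\mathcal F\cup\mathcal B$. Here $\mathcal F$ is the open disc of Fowler solutions, which are constant or periodic in $t$. The set $\mathcal B$ is the line of bubbles
$$B_s(t)=\cosh^{-a}(t-s),\qquad\text{corresponding to}\quad \mathcal U_s(X)=\Big(\frac{2e^s}{|x|^2+(y+e^s)^2}\Big)^a .$$
The Hamiltonian $\mathcal H$ of [11] is negative on $\mathcal F$ and zero on $\mathcal B$.

Our first theorem classifies the solutions for any number of poles.

**Theorem 1.1.** *There is a continuous function $\mathcal E:\mathcal S\times[0,\infty)^k\to\mathbb R$ with $\mathcal E(\cdot,0)=\mathcal H$ and the following properties.*

*(i) Every solution $U$ is axially symmetric, and there is a unique $w_0\in\mathcal S$, its* datum, *such that*
$$|w(t)-w_0(t)|\le Ce^{(n-1)t/2}\qquad\text{for all }t\in\mathbb R .$$

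*(ii) The map $U\mapsto(w_0,\mu)$ is a homeomorphism from the set of all solutions onto*
$$\{(w_0,\mu)\in\mathcal S\times(0,\infty)^k:\ \mathcal E(w_0,\mu)\le0\}.$$

*(iii) The origin is singular exactly when $w_0\in\mathcal F$. The point $\infty$ is singular exactly when $\mathcal E(w_0,\mu)<0$.*

*In particular, if $\Lambda$ contains a boundary point, then $\mathcal M_\Lambda$ is homeomorphic to an open subset of $\mathbb R^{|\Lambda|}$.*

The next theorem describes the possible weights and the solutions having a given weight.

**Theorem 1.2.** *There is a bounded open convex set $\mathcal W\subset(0,\infty)^k$, depending only on $n$ and the $P_j$, with the following property. If $\Lambda$ consists of the $P_j$ and one or both endpoints, then the weights of the elements of $\mathcal M_\Lambda$ fill exactly $\mathcal W$. For $\mu\in\mathcal W$, the elements of weight $\mu$ form a disjoint union of open intervals in the case of one endpoint, and of open discs in the case of two.*

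For one pole the description is complete. We return to the ball and place the pole at the center $O$. The conformal factor then satisfies $\partial_\nu U+aU=aU^p$ on the sphere, and $U=\frac\mu2|X|^{2-n}+O(1)$ at $O$. Put
$$\mu_*=\max_{0<\alpha<1}(\alpha-\alpha^p)=\frac2n\Big(\frac{n-2}{n}\Big)^{\frac{n-2}2}.$$

**Theorem 1.3.** *Let $Q$ be a point of the unit sphere.*

*(i) The map $U\mapsto(U(-Q),\mu)$ is a homeomorphism from $\mathcal M_{\{O,Q\}}$ onto*
$$\{(\alpha,\mu):\ 0<\alpha<1,\ \ 0<\mu<\alpha-\alpha^p\}.$$

*(ii) The space $\mathcal M_{\{O,Q,-Q\}}$ is an open three-ball. More precisely, it is homeomorphic to $\mathbb D\times(0,\mu_*)$, where $\mathbb D$ is the open disc and the last coordinate is the weight.*

Up to a conformal transformation, part (i) covers every pair of one interior and one boundary puncture. Part (ii) is a counterpart of the theorem of Große-Brauckmann–Kusner–Sullivan [9] that triunduloids form a three-ball. Coplanar constant mean curvature surfaces of genus zero are also nondegenerate [10], and the same holds here.

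**Theorem 1.4.** *Suppose that $\Lambda$ contains a boundary point, and let $U\in\mathcal M_\Lambda$. Let $h$ solve the linearization of (1.1) at $U$. If $h/U$ is bounded and tends to zero at every point of $\Lambda$, then $h=0$.*

**Remark 1.5.** Collinearity is essential to the proofs. For $k\ge2$ we do not determine the topological type of the open set in Theorem 1.1. If $\Lambda$ has no boundary point, that theorem identifies $\mathcal M_\Lambda$ with the zero set of $\mathcal E$ in $\mathcal B\times(0,\infty)^k$, but we do not prove that this set is a manifold.

The argument of [11] relies on invariance under translation in $t$. Solutions lie on level sets of a conserved Hamiltonian, and recurrence forces them to be periodic. A single pole destroys the invariance, the conservation law and the periodicity.

We solve instead a Cauchy problem with data at the singular point. For the elliptic equation (1.1) this becomes well posed once the trace $u$ is required to be nonincreasing and is allowed to change sign. The set of nonincreasing functions is convex and is preserved by the integral operator of the problem. On this set a weighted estimate holds for differences of solutions. Together these facts give existence and uniqueness for every datum and every weight. The function $\mathcal E$ is the Hamiltonian with which the solution arrives at the other endpoint. It is negative, zero or positive according as the solution is singular there, is regular there, or changes sign. Theorems 1.2 and 1.3 follow by comparing the two coordinate systems attached to the two endpoints.

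The weighted estimate, Lemma 2.5, is a quantitative Fourier form of the monotonicity formula of Frank–Lenzmann–Silvestre [7], which builds on Cabré–Sire [4]. Multiplier estimates on shifted lines were used for the autonomous equation by Andrade–DelaTorre–König–Ratzkin–Wei–Yang [1]. Symmetry is proved by moving spheres, as in Li–Zhu [12] and Caffarelli–Jin–Sire–Xiong [5].

Section 2 contains the a priori estimates and the linear theory. In Section 3 we solve the Cauchy problem and prove Theorem 1.1. Section 4 treats the moduli spaces, and Section 5 proves nondegeneracy.

## 2. A priori estimates and weighted linear theory

### 2.1. Notation and known results

For a function $\rho$ on $\mathbb R^{n-1}$ put
$$\mathcal I\rho(X)=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb R^{n-1}}\frac{\rho(z)\,dz}{|X-(z,0)|^{n-2}},\qquad I\rho=\mathcal I\rho(\cdot,0).$$
Then $\mathcal I\rho$ is harmonic and $-\partial_y\mathcal I\rho=a\rho$. Write $r=e^t$. For radial $\rho$, the function $r^aI\rho$ is the convolution in $t$ of $r^{a+1}\rho$ with
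$$K(t)=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-2}}(2\cosh t-2\omega_1)^{-a}\,d\omega .$$
This kernel is positive, even and integrable. At infinity, $K(t)=\kappa e^{-a|t|}+O(e^{-(a+2)|t|})$ with $\kappa=|\mathbb S^{n-2}|/|\mathbb S^{n-1}|$. By [6] (see also [11, §2.3]), for $|\operatorname{Re}z|<a$,
$$\int_{\mathbb R}K(t)e^{-zt}dt=\frac a{\Theta(z)},\qquad
\Theta(z)=2\,\frac{\Gamma(\frac{a+1+z}2)\Gamma(\frac{a+1-z}2)}{\Gamma(\frac{a+z}2)\Gamma(\frac{a-z}2)}.\tag{2.1}$$

Let $\theta$ be the angle from the axis and $m(\theta)=\sin^{n-2}\theta$. For an element $w$ of $\mathcal S$, with $V=|X|^aU$, the Hamiltonian is
$$\mathcal H(w)=\frac12\int_0^{\pi/2}m\,(V_t^2-V_\theta^2-a^2V^2)\,d\theta+\frac a{p+1}w^{p+1}.$$
We use the following results.

**Theorem 2.1.**

*(a) ([5]) At an isolated boundary singularity, placed at the origin, a positive solution of (1.1) either extends smoothly or satisfies $C^{-1}\le|X|^aU\le C$ nearby.*

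*(b) ([11, Theorem 1.1 and Proposition 2.2]) There is $H_c<0$ such that $\mathcal F$ consists of one constant, with $\mathcal H=H_c$, and one translation orbit of periodic functions for each $H\in(H_c,0)$. The orbit and its least period depend continuously on $H$. As $H\downarrow H_c$ the orbit shrinks to the constant. Every bubble is a locally uniform limit of Fowler solutions. Every $w\in\mathcal S$ satisfies $w\le1$ and $|w'|\le aw$.*

*(c) ([11, Theorem 1.2 and §2.5]) The linearized equation at $w\in\mathcal F$ has two independent axially symmetric solutions of at most linear growth in $t$. For a suitable $T>0$, their traces $\phi$ satisfy $\phi(\cdot+T)-\phi\in\mathbb Rw'$. Moreover, the corresponding $U$ satisfies $-\partial_{|x|}U\ge c|x||X|^{-a-2}$ with $c>0$.*

It follows that $\mathcal S\cup\{0\}$ is compact under locally uniform convergence and that $\mathcal H$ is continuous on it. Energy and phase are polar coordinates on $\mathcal F$, so $\mathcal F$ is homeomorphic to $\mathbb D$.

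Unless stated otherwise, constants in Sections 2 and 3 depend only on $n$ and the $P_j$.

### 2.2. Symmetry and monotone profiles

Put
$$F_\mu(x)=\sum_j\mu_j\,\mathcal U_{t_j}(x,0)^p,\qquad f_\mu(t)=\sum_j\mu_jB_{t_j}(t)^p .$$
The function $F_\mu$ is radial and nonincreasing. Also $f_\mu+|f_\mu'|\le C|\mu|e^{-(a+1)|t|}$.

**Lemma 2.2.** *Every solution $U$ is axially symmetric and nonincreasing in $|x|$, and $|w'|\le aw$. With $\bar P_j=(0,-y_j)$,*
$$U=\mathcal I[u^p]+\sum_j\tfrac12\mu_j(2y_j)^a\big(|X-P_j|^{2-n}+|X-\bar P_j|^{2-n}\big).\tag{2.2}$$
*In particular, $u=I[u^p+F_\mu]$.*

*Proof.* The even extension of $U$ is positive and superharmonic on $\mathbb R^n\setminus\{0\}$, hence on $\mathbb R^n$. The Riesz decomposition gives (2.2) up to a term $c_1+c_2|X|^{2-n}$ with $c_1,c_2\ge0$. If $c_1>0$, the potential $\mathcal I[u^p]$ diverges. If $c_2>0$, then $u^p$ is not locally integrable. So (2.2) holds. The same argument gives $\mathcal U_s=\mathcal I[\mathcal U_s^p]$. The $j$-th term of the sum has trace $\mu_j\mathcal U_{t_j}$, which gives the formula for $u$.

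Fix $X_0=(x_0,0)\ne0$ and $0<\lambda<|x_0|$. Let $U^\lambda$ be the Kelvin transform of $U$ in $\partial B_\lambda(X_0)$. On the closed half-ball $B_\lambda^+(X_0)$, the function $U$ is smooth, and $U^\lambda$ is a positive solution outside a finite set. Hence $\zeta=(U-U^\lambda)_+$ is bounded and vanishes on the spherical boundary.

Let $\eta$ be a cutoff vanishing near the finite set. Testing with $\eta^2\zeta$ gives
$$\int|\nabla(\eta\zeta)|^2\le ap\int_{\{y=0\}}u^{p-1}\eta^2\zeta^2+\int\zeta^2|\nabla\eta|^2 .$$
Points have zero capacity, so we may let $\eta\to1$ with the last term tending to zero. The trace inequality and Hölder's inequality then give $\zeta=0$ whenever $\{\zeta>0\}\cap\{y=0\}$ has sufficiently small measure. The required smallness is uniform for $\lambda$ bounded away from $|x_0|$.

Thus $\zeta=0$ for small $\lambda$, and this property is closed in $\lambda$. Suppose it holds at some $\lambda<|x_0|$. Then $U^\lambda\not\equiv U$, because $U^\lambda$ has poles in the half-ball. The strong maximum principle and Hopf's lemma give $U^\lambda>U$ almost everywhere on the flat boundary. The measure condition therefore holds for nearby radii. It follows that $U\le U^\lambda$ in $B_\lambda^+(X_0)$ for every $\lambda<|x_0|$.

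Take $x_0=Re$ and $\lambda=R-\ell$, where $|e|=1$ and $\ell>0$, and let $R\to\infty$. On $\{x\cdot e>\ell\}$, the function $U$ is at most its reflection across $\{x\cdot e=\ell\}$. This proves symmetry and monotonicity, and hence $w'\le aw$. Applying the result to the Kelvin transform about the origin gives $w'\ge-aw$. ∎

We now enlarge the class of solutions.

**Definition 2.3.** Let $\mu\in[0,\infty)^k$. A *profile of weight $\mu$* is a function $w(t)=e^{at}u(e^t)$ such that $u$ is continuous and nonincreasing on $(0,\infty)$, $u(0+)\in(0,\infty]$, and, for some $c\ge0$,
$$u=I[u_+^p+F_\mu]-c,\qquad\text{equivalently}\qquad w=K*(w_+^p+f_\mu)-ce^{at}.\tag{2.3}$$

By (2.2), solutions correspond exactly to profiles with $c=0$ and $\mu\in(0,\infty)^k$. The profiles with $c=0$ and $\mu=0$ are the elements of $\mathcal S$. Below, $\mathbf 1_s$ is the indicator function of $\{|x|<s\}$.

**Lemma 2.4.** *Let $\rho\ge0$ be radial and nonincreasing, with $I\rho$ finite away from the origin. Then $I\rho$ is nonincreasing and tends to zero at infinity. If $\rho=0$ for $r>R$, then*
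$$r\rho(r)\le C\big(I\rho(r)-I\rho(R)\big)\qquad\text{for }0<r\le R/2 .\tag{2.4}$$
*Every profile satisfies $w\le C_0$, where $C_0$ depends only on $n$.*

*Proof.* We have $I\mathbf 1_s(r)=s\,\Phi(r/s)$, where $\Phi$ decreases strictly to zero. Write $\rho=\int_0^\infty\mathbf 1_{s(\tau)}d\tau$. This gives the first assertion.

If $\tau<\rho(r)$, then $r\le s(\tau)\le R$. For $r\le R/2$ and $r\le s\le R$, either $r/s\le2^{-1/2}$ or $R/s\ge2^{1/2}$. Hence $\Phi(r/s)-\Phi(R/s)\ge C^{-1}$. Integration in $\tau$ gives (2.4).

Now consider a profile. If $c=0$, then $u(r)\ge\Phi(1)\,r\,u(r)^p$. If $c>0$, then $u$ has a zero $R$, and (2.4) with $\rho=u_+^p$ gives $r\,u(r)^p\le Cu(r)$ for $r\le R/2$. In both cases monotonicity gives $u\le C_0r^{-a}$ for all $r$. ∎

### 2.3. The weighted estimate

Put
$$\gamma=a+\tfrac12=\tfrac{n-1}2,\qquad L_\pm=e^{\pm\gamma t}L^2(\mathbb R),\qquad H_+=e^{\gamma t}H^1(\mathbb R),\qquad K_\pm=K-\kappa e^{\pm at}.$$
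Elements of $H_+$ are $O(e^{\gamma t})$. Since $e^{\mp\gamma t}K_\pm\in L^1$, convolution with $K_\pm$ is bounded on $L_\pm$. In the original variables, $K_+$ represents the operator $\rho\mapsto I\rho-I\rho(0)$.

If $q\in L_+$ is bounded, then $e^{-at}q\in L^1$, and $K*q-K_+*q$ is a multiple of $e^{at}$. Since $e^{at}\notin L_+$, for such $q$ we have
$$\phi\in L_+\ \text{ and }\ \phi-K*q\in\mathbb Re^{at}\quad\Longrightarrow\quad\phi=K_+*q.\tag{2.5}$$

**Lemma 2.5.** *Let $0\le b\le A$, with $e^{-t}b(t)$ nonincreasing. If $\phi,q\in L_+$ and $\phi=K_+*(b\phi+q)$, then*
$$\|\phi\|_{H_+}\le C(n,A)\,\|q\|_{L_+}.$$
*Moreover, the operator $\phi\mapsto\phi-K_+*(b\phi)$ is invertible on $L_+$.*

*Proof.* Splitting the integral in (2.1) at $t=0$ and continuing analytically gives $\int K_+e^{-zt}dt=a/\Theta(z)$ for $a<\operatorname{Re}z<a+2$. The recurrence for $\Gamma$ gives
$$\Theta(\gamma+i\xi)=-\big(\tfrac12+i\xi\big)R(\xi),\qquad
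R(\xi)=\frac{\Gamma(a+\frac34+\frac{i\xi}2)\,\Gamma(\frac14-\frac{i\xi}2)}{\Gamma(a+\frac14+\frac{i\xi}2)\,\Gamma(\frac34-\frac{i\xi}2)} .$$
By Stirling's formula, $C^{-1}\le|R|\le C$. For $\xi\ge0$ we have $\arg R=\vartheta(\frac14)+\vartheta(a+\frac14)$, where
$$\vartheta(x)=\arg\frac{\Gamma(x+\frac12+\frac{i\xi}2)}{\Gamma(x+\frac{i\xi}2)}=\int_x^{x+1/2}\sum_{j\ge0}\frac{\xi/2}{(s+j)^2+\xi^2/4}\,ds .$$
The function $\vartheta$ is nonnegative and nonincreasing, and $a\ge\frac12$. Therefore
$$0\le\arg R\le\vartheta(\tfrac14)+\vartheta(\tfrac34)=\arg\big(\tfrac12+i\xi\big).$$
Since $R(-\xi)=\overline{R(\xi)}$, we obtain
$$\big(\tfrac14+\xi^2\big)\operatorname{Re}R(\xi)\ge\tfrac12\big|\tfrac12+i\xi\big|\,|R(\xi)|\ge C^{-1}\qquad\text{for all }\xi\in\mathbb R.\tag{2.6}$$

Put $\psi=e^{-\gamma t}\phi$, $\tilde q=e^{-\gamma t}q$ and $D\psi=\psi'+\frac12\psi$. The equation becomes
$$-R\,\widehat{D\psi}=a\,(b\psi+\tilde q)^\wedge .$$
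Hence $\psi\in H^1$ and
$$\|\psi\|_{H^1}\le C(A\|\psi\|_2+\|\tilde q\|_2).\tag{2.7}$$
The monotonicity assumption gives
$$\int b\,\psi\,D\psi\,dt=\frac12\int(e^{-t}b)\,(e^t\psi^2)'\,dt\ge0,$$
first for compactly supported $\psi$ and then by density. Pair the equation with $\widehat{D\psi}$, take real parts and use (2.6). This gives $\|\psi\|_2^2\le C\|\tilde q\|_2\|\psi\|_{H^1}$, which together with (2.7) proves the estimate.

If $\phi-K_+*(b\phi)=\sigma$, apply the estimate to $\phi-\sigma$ with $q=b\sigma$. We get $\|\phi\|_{L_+}\le C\|\sigma\|_{L_+}$. This holds uniformly with $\tau b$ in place of $b$, for $0\le\tau\le1$. The method of continuity gives invertibility. ∎

## 3. The singular Cauchy problem and the classification

### 3.1. Existence and uniqueness

**Proposition 3.1.** *Let $w$ be a profile of weight $\mu$, and let $\tilde\mu\in[0,\infty)^k$. There is exactly one profile $\tilde w$ of weight $\tilde\mu$ with $\tilde w-w\in L_+$. It satisfies*
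$$\|\tilde w-w\|_{H_+}\le C|\tilde\mu-\mu|.\tag{3.1}$$

*Proof.* We begin with uniqueness. Let $w_1,w_2$ be profiles of the same weight with $\phi=w_1-w_2\in L_+$. Then $(w_1)_+^p-(w_2)_+^p=b\phi$, where
$$b(t)=p\,e^t\int_0^1\big(su_1(e^t)+(1-s)u_2(e^t)\big)_+^{p-1}ds .$$
The function $e^{-t}b$ is nonincreasing. Both $b$ and $b\phi$ are bounded, by Lemma 2.4. Now (2.5) and Lemma 2.5 give $\phi=0$.

Existence is proved in three steps.

*Step 1: a truncated problem.* For large $M$ put $\varepsilon=C_0M^{-a}$. Define
$$g(s)=0\quad\text{for }s\le\varepsilon,\qquad g(s)=\int_\varepsilon^sp\min\{\tau,M\}^{p-1}d\tau\quad\text{for }s>\varepsilon .$$
The function $g$ is convex, nondecreasing and Lipschitz. We write $g'$ for its left derivative. The function $s_+^p-g(s)$ is nonnegative and nondecreasing. Also $g(u(r))=0$ for $r\ge M$.

Let $\mathcal C$ be the set of $\zeta\in C([0,M])$ such that $u+\zeta$ is nonincreasing on $(0,M]$. It is closed and convex, and it contains $0$. For $\zeta\in\mathcal C$ put
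$$\mathcal T\zeta=I\sigma-I\sigma(0),\qquad\sigma=\mathbf 1_M\big(g(u+\zeta)-g(u)\big)+F_{\tilde\mu}-F_\mu .$$
The operator $I$ maps bounded functions of compact support into $C^{3/4}$. Hence $\mathcal T$ is continuous and maps bounded sets to relatively compact sets. Moreover,
$$u+\mathcal T\zeta=I\big[\mathbf 1_Mg(u+\zeta)\big]+I\big[u_+^p-g(u)+F_{\tilde\mu}\big]+\text{const}.\tag{3.2}$$
Both densities in (3.2) are nonnegative and nonincreasing. By Lemma 2.4, the right side is nonincreasing on $(0,\infty)$. Thus $\mathcal T$ maps $\mathcal C$ into itself.

Suppose that $\zeta\in\mathcal C$ satisfies $\zeta=\tau\mathcal T\zeta$ with $0\le\tau\le1$. Extend $\zeta$ to $(0,\infty)$ by this formula. Then $\zeta=O(\min\{r^{3/4},1\})$, so $\phi=e^{at}\zeta(e^t)$ belongs to $L_+$. It solves
$$\phi=\tau K_+*(b\phi+f_{\tilde\mu}-f_\mu),\qquad b=r\,\mathbf 1_M\int_0^1g'(u+s\zeta)\,ds.\tag{3.3}$$
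Here $b\le pM^p$. The function $e^{-t}b$ is nonincreasing, because each $u+s\zeta$ is nonincreasing and $g$ is convex. Lemma 2.5 bounds $\zeta$ in $C([0,M])$ independently of $\tau$.

The Leray–Schauder alternative [8] states that a completely continuous self-map of a closed convex set containing $0$ has a fixed point if the solutions of $\zeta=\tau\mathcal T\zeta$, $0<\tau<1$, are bounded. So $\mathcal T$ has a fixed point $\zeta_M$. Put $u_M=u+\zeta_M$, and denote the quantities in (3.3) by $\phi_M$ and $b_M$.

*Step 2: a bound independent of $M$.* We claim that
$$r\,g'(u_M(r))\le C\qquad\text{for }0<r\le M.\tag{3.4}$$
Since $u_M(0+)=u(0+)>\varepsilon$ for large $M$, there is a largest $R\in(0,M]$ with $u_M(R)\ge\varepsilon$. Apply (2.4) to the first density in (3.2). For $r\le R/2$ this gives
$$r\,g(u_M(r))\le C\big(u_M(r)-u_M(R)\big)\le Cu_M(r).$$
For $s\ge2\varepsilon$ we have $sg'(s)\le2^pg(s)$. For $s\le2\varepsilon$ we have $g'(s)\le C/M$. This proves (3.4) for $r\le R/2$. Monotonicity extends it to $r\le R$, and $g'(u_M)=0$ for $R<r\le M$.

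Lemma 2.4 also gives $r\,g'(u)\le C$. Hence $b_M\le C$, and Lemma 2.5 gives
$$\|\phi_M\|_{H_+}\le C|\tilde\mu-\mu|.$$

*Step 3: the limit.* Along a sequence $M\to\infty$, the functions $\phi_M$ converge to some $\phi$, weakly in $H_+$ and locally uniformly. Put $\tilde w=w+\phi$ and $\tilde u=r^{-a}\tilde w$. Then $\tilde u$ is continuous and nonincreasing. We have $\tilde u(0+)=u(0+)$, because $\tilde u-u=O(r^{1/2})$. By (3.4), $\tilde w\le C$.

The functions $b_M\phi_M$ converge to $\tilde w_+^p-w_+^p$ pointwise and weakly in $L_+$. Therefore
$$\phi=K_+*(\tilde w_+^p-w_+^p+f_{\tilde\mu}-f_\mu).$$
The function in parentheses is bounded, so replacing $K_+$ by $K$ changes the right side by a multiple of $e^{at}$. Thus $\tilde w$ satisfies (2.3) with weight $\tilde\mu$ and some constant $\tilde c$. Finally, $-\tilde c=\lim_{r\to\infty}\tilde u\le0$. ∎

### 3.2. The Hamiltonian at the two ends

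Let $w$ be a profile of weight $\mu$, and put
$$V=|X|^a\big(\mathcal I[u_+^p+F_\mu]-c\big).$$
On the cylinder $\mathbb R\times\mathbb S^{n-1}_+$ it satisfies
$$V_{tt}+m^{-1}(mV_\theta)_\theta-a^2V=0,\qquad V_\theta(t,\tfrac\pi2)=a(w_+^p+f_\mu).$$
By Lemma 2.4 and boundary Schauder estimates, $V+ce^{at}$ is bounded in $C^2$. Define
$$E(t)=\frac12\int_0^{\pi/2}m\,(V_t^2-V_\theta^2-a^2V^2)\,d\theta+\frac a{p+1}w_+^{p+1}+af_\mu w .$$
Integration by parts gives $E'=af_\mu'w$. This is integrable, since $w=O(1+e^{at})$. The limits $E_\pm=E(\pm\infty)$ therefore exist, and
$$E_+=E_-+a\int_{\mathbb R}f_\mu'\,w\,dt.\tag{3.5}$$

**Proposition 3.2.** *Every profile has $E_-\le0$. If $c>0$, then $E_+>0$. If $c=0$, then $E_+=0$ when $\infty$ is removable, and $E_+<0$ when it is singular. In particular, every profile of weight $0$ belongs to $\mathcal S$.*

*Proof.* As $s\to-\infty$, the translates $w(\cdot+s)$ subconverge to a bounded solution $w_*$ of $w_*=K*(w_*)_+^p$. Thus $w_*\in\mathcal S\cup\{0\}$. The translates of $V$ converge in $C^1_{\rm loc}$, so $E_-=\mathcal H(w_*)\le0$.

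If $c=0$, the same argument applies as $s\to+\infty$. Apply Theorem 2.1(a) to the Kelvin transform. If $\infty$ is removable, then $w_*=0$. Otherwise $w_*$ is bounded away from zero, so $w_*\in\mathcal F$ and $E_+<0$.

Suppose $c>0$. The density $u_+^p+F_\mu$ is integrable and nonzero, and it equals $F_\mu=O(r^{-n})$ for large $r$. Hence $|X|^{n-2}\mathcal I[u_+^p+F_\mu]$ tends to a constant $A>0$. By scaling and elliptic estimates,
$$V=-ce^{at}+e^{-at}\big(A+o(1)\big)\qquad\text{as }t\to+\infty,$$
where $o(1)$ tends to zero in $C^1$. Consequently
$$V_t^2-a^2V^2=(V_t-aV)(V_t+aV)\to4a^2cA .$$
All other terms in $E$ tend to zero, so $E_+>0$.

For $\mu=0$, (3.5) gives $E_+=E_-\le0$. Thus $c=0$. ∎

### 3.3. Proof of Theorem 1.1

For $(w_0,\mu)\in\mathcal S\times[0,\infty)^k$, let $w[w_0,\mu]$ be the profile of weight $\mu$ that Proposition 3.1 assigns to $w_0$. Every profile $w$ arises in this way. Indeed, Proposition 3.1 with $\tilde\mu=0$ gives a unique profile $w_0$ of weight $0$ with $w-w_0\in L_+$, and $w_0\in\mathcal S$ by Proposition 3.2. So $(w_0,\mu)\mapsto w[w_0,\mu]$ parametrizes all profiles, and
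$$\|w[w_0,\mu]-w_0\|_{H_+}\le C|\mu|.\tag{3.6}$$

This and Lemma 2.2 prove the existence part of (i). The pointwise bound in (i) already determines $w_0$. Two periodic functions whose difference tends to zero are equal, a Fowler solution is not asymptotic to a bubble, and a bubble is determined by $\lim_{t\to-\infty}e^{-at}w_0$.

By (3.6), $w[w_0,\mu]$ and $w_0$ have the same translation limits at $-\infty$. Hence $E_-=\mathcal H(w_0)$. Define
$$\mathcal E(w_0,\mu)=E_+=\mathcal H(w_0)+a\int_{\mathbb R}f_\mu'\;w[w_0,\mu]\,dt.\tag{3.7}$$

To prove continuity, let $(w_0^i,\mu^i)\to(w_0,\mu)$. By (3.6), the corresponding profiles subconverge locally uniformly to some $w$ with $w-w_0\in H_+$. Lemma 2.4 allows us to pass to the limit in (2.3). By uniqueness, $w=w[w_0,\mu]$. The integral in (3.7) converges by dominated convergence, because $\gamma<a+1$. So $\mathcal E$ is continuous.

By Proposition 3.2, $c=0$ exactly when $\mathcal E\le0$. This gives the bijection in (ii), and (2.2) shows that $U$ depends continuously on $(w_0,\mu)$. Conversely, suppose that solutions $U_i$ converge to a solution $U$. Their weights converge, being fluxes through small spheres. Their data subconverge to some $w_*\in\mathcal S\cup\{0\}$, and $w-w_*\in H_+$ by (3.6). Since $u(0+)>0$, we have $w_*\ne0$. So $w_*$ is the datum of $U$. This proves (ii).

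Part (iii) follows from (3.6), Theorem 2.1(a) and Proposition 3.2.

If $\Lambda$ contains a boundary point, an inversion allows us to assume $\infty\in\Lambda$. Then $\mathcal M_\Lambda$ is the open set $\{\mathcal E<0\}$ in $\mathcal F\times(0,\infty)^k$ if $0\in\Lambda$, and in $\mathcal B\times(0,\infty)^k$ otherwise. These spaces have dimensions $k+2$ and $k+1$. ∎

## 4. The moduli spaces

### 4.1. Admissible weights

Let $\mathcal A$ be the set of weights of all solutions, and put
$$\mathcal W=\bigcup_{0<\tau<1}\tau\mathcal A .$$
Suppose that $w=K*(w^p+f_\mu)$ has a bounded nonnegative supersolution. Then monotone iteration from $0$ gives a minimal solution, so $\mu\in\mathcal A$.

Convex combinations of solutions are supersolutions for the corresponding combinations of weights. If $w$ has weight $\mu$ and $\tau<1$, then $\tau w$ is a supersolution for $\tau\mu$. Hence $\mathcal A$ is convex, $\tau\mathcal A\subset\mathcal A$, and $\mathcal W$ is convex. These sets are bounded, since $\mu_j\le w(t_j)\le C_0$. They are nonempty, since a small multiple of $\sum_jB_{t_j}$ is a supersolution for small weights.

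**Lemma 4.1.** *For every $\mu\in\mathcal W$, the function $\mathcal E(\cdot,\mu)$ takes both signs on $\mathcal B$.*

*Proof.* Write $\mu=\tau\bar\mu$, where $\tau<1$ and $\bar\mu$ is the weight of a solution $\bar w$. Let $w\le\tau\bar w$ be the minimal solution of weight $\mu$.

We first show that both endpoints are removable for $w$. This is clear at an end where $\bar w\to0$. At an end where $\bar w$ is bounded away from zero, put $\lambda=\limsup w/\bar w\le\tau$. The two integral equations give $\lambda\le\lambda^p$, so $\lambda=0$. By Theorem 2.1(a), it follows that $w\le CB_0$. Here and in the rest of this proof, constants may depend on $w$.

Put $b=pw^{p-1}\le Ce^{-|t|}$. Let $w+z$ be the minimal solution of weight $\tau'\bar\mu$, where $\tau<\tau'<1$. By convexity and the preceding paragraph,
$$0\le K*(bz)<z\le CB_0.\tag{4.1}$$

Parametrize $\mathcal B$ by the value $\beta$ of the bubble at the origin. Let $w_\beta$ be the profile of weight $\mu$ with that datum. Then $w=w_{\beta_0}$ for $\beta_0=u(0)$, and $\mathcal E=0$ there. We show that $\partial_\beta\mathcal E\ne0$ at $\beta_0$.

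Write
$$\frac{w_\beta-w}{\beta-\beta_0}=e^{at}+\chi_\beta .$$
By (3.6) and the formula for the bubbles, $\chi_\beta\in L_+$. Let $b_\beta$ be the coefficient from the uniqueness proof in Proposition 3.1, for the pair $w_\beta,w$. For $\beta$ near $\beta_0$ we have $b_\beta\le C\min\{e^t,1\}$, so $b_\beta e^{at}$ is bounded in $L_+$. By (2.5),
$$\chi_\beta=K_+*(b_\beta\chi_\beta+b_\beta e^{at}).$$
By Lemma 2.5, as $\beta\to\beta_0$ the functions $\chi_\beta$ converge weakly in $H_+$ to the unique solution $\chi$ of this equation with $b$ in place of $b_\beta$. Put $\phi=e^{at}+\chi$, which is not identically zero. Since $\mathcal H=0$ on $\mathcal B$, (3.7) gives
$$\partial_\beta\mathcal E\big|_{\beta_0}=a\int f_\mu'\,\phi\,dt .$$

The function $e^{-at}b\phi$ is integrable, so $\phi=K*(b\phi)+\ell e^{at}$ for some $\ell\in\mathbb R$. If $\ell=0$, then (4.1) gives
$$\int bz|\phi|\le\int b|\phi|\,K*(bz)<\int bz|\phi|<\infty,$$
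which is absurd. So $\ell\neq0$.

Put $\rho=w^p+f_\mu$. Then $\rho'=bw'+f_\mu'$ and $w'=K*\rho'$. Both $\rho$ and $\rho'$ are $O(e^{-(a+1)|t|})$. Pairing the equation for $\phi$ with $\rho'$ gives
$$\int(bw'+f_\mu')\phi=\int w'b\phi+\ell\int\rho'e^{at}.$$
Therefore $\int f_\mu'\phi=-a\ell\int\rho\,e^{at}\ne0$. ∎

*Proof of Theorem 1.2.* The set $\mathcal W$ is unchanged by inversion, so we may assume $\infty\in\Lambda$.

Suppose that $\mu$ is the weight of an element of $\mathcal M_\Lambda$. Then $\mathcal E(w_0,\mu)<0$. By continuity, $(1+\delta)\mu\in\mathcal A$ for small $\delta>0$, so $\mu\in\mathcal W$. Conversely, let $\mu\in\mathcal W$. By Lemma 4.1, $\mathcal E(\cdot,\mu)$ is negative at some bubble. It is then also negative at the nearby Fowler solutions. Thus the weights fill exactly $\mathcal W$ in both cases. As the projection of an open set, $\mathcal W$ is open.

With one endpoint in $\Lambda$, the elements of weight $\mu$ form an open subset of $\mathcal B\cong\mathbb R$. With two endpoints they form the set $\Omega_\mu$, where
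$$\Omega_\mu=\{w_0\in\mathcal F:\mathcal E(w_0,\mu)<0\},\qquad Z_\mu=\{w_0\in\mathcal F:\mathcal E(w_0,\mu)=0\}.$$
The set $Z_\mu$ represents the solutions that are singular at $0$ and regular at $\infty$. Theorem 1.1, applied from the endpoint $\infty$, shows that $Z_\mu$ is homeomorphic to an open subset of $\mathbb R$. So it has no nonempty subset that is both compact and open.

Let $J\subset\Omega_\mu$ be a Jordan curve in $\mathcal F\cong\mathbb D$. The part of $Z_\mu$ inside $J$ is compact and open in $Z_\mu$, hence empty. Thus $\mathcal E<0$ inside $J$. Every component of $\Omega_\mu$ is therefore simply connected, and so is a disc. ∎

### 4.2. One interior puncture

*Proof of Theorem 1.3.* Take $t_1=0$, and send $-Q$ to $0$ and $Q$ to $\infty$. The conformal factor on the ball is $U/\mathcal U_0$. If the datum is $B_s$, its value at $-Q$ is $\alpha=e^{-as}$. Write $\mathcal E(\alpha,\mu)=\mathcal E(B_s,\mu)$.

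(i) Let $\mu>0$. If $\mathcal E(\alpha,\mu)=0$, the solution is singular only at the center. By Lemma 2.2 it is symmetric about every diameter, so it is constant on the sphere. Hence $w=\alpha B_0$, and (2.3) gives $\mu=\alpha-\alpha^p$. Conversely, this relation makes $\alpha B_0$ a solution. So the zero set of $\mathcal E$ in the open quadrant is the arc $\mu=\alpha-\alpha^p$, $0<\alpha<1$. The complement of this arc has two components.

By (3.6) and (3.7),
$$\lim_{\mu\downarrow0}\frac{\mathcal E(\alpha,\mu)}\mu=a\int_0^\infty(B_0^p)'(t)\,\big(B_0(t-s)-B_0(t+s)\big)\,dt .$$
This is negative for $s>0$ and positive for $s<0$. Hence $\mathcal E<0$ below the arc and $\mathcal E>0$ on the other component. Theorem 1.1 now gives (i), and $\mathcal W=(0,\mu_*)$.

(ii) Fix $\mu\in(0,\mu_*)$. By (i), with $Q$ and $-Q$ exchanged, $Z_\mu$ is homeomorphic to an open interval. It is closed in $\mathcal F$, so it becomes a Jordan curve in the one-point compactification of $\mathcal F$. Thus $\mathcal F\setminus Z_\mu$ has two components. The function $\mathcal E(\cdot,\mu)$ takes both signs on $\mathcal B$, hence also on $\mathcal F$. It follows that $\Omega_\mu$ is exactly one of the two components.

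It remains to trivialize the family $\Omega_\mu\subset\mathcal F\cong\mathbb D$. The total space $\Omega=\{\mathcal E<0\}$ is open in $\mathbb D\times(0,\mu_*)$, and its fibers are path connected. Constant local sections can therefore be joined, along paths in the fibers, into a continuous section $\mu\mapsto z_\mu$. Let $\Psi_\mu:\mathbb D\to\Omega_\mu$ be the Riemann map with $\Psi_\mu(0)=z_\mu$ and $\Psi_\mu'(0)>0$.

Suppose $\mu_i\to\mu$. Every compact subset of $\Omega_\mu$ lies in $\Omega_{\mu_i}$ for large $i$. Every point of $\partial\Omega_\mu$ lies in $\partial\mathbb D\cup Z_\mu$. By the continuous parametrization in (i), each point of $Z_\mu$ is a limit of points of $Z_{\mu_i}$. So every point of $\partial\Omega_\mu$ is a limit of points outside $\Omega_{\mu_i}$.

Under these two conditions, Carathéodory's kernel theorem [15, Theorem 1.8] gives $\Psi_{\mu_i}\to\Psi_\mu$ locally uniformly. Hence $(z,\mu)\mapsto(\Psi_\mu(z),\mu)$ is a continuous bijection from $\mathbb D\times(0,\mu_*)$ onto $\Omega$. By invariance of domain it is a homeomorphism. ∎

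## 5. Nondegeneracy

We first show that a Fowler solution has no additional axial Jacobi fields up to the growth rate $\gamma$. Put $L=e^{\gamma|t|}L^2=L_++L_-$ and $\mathcal N=\operatorname{span}\{e^{at},e^{-at}\}$. For $q\in L$ define
$$\mathcal Kq=K_+*(q\,1_{\{t>0\}})+K_-*(q\,1_{\{t<0\}}).$$
Modulo $\mathcal N$, the function $\mathcal Kq$ equals $K_\pm*q$ if $q\in L_\pm$. It equals $K*q$ modulo $\mathcal N$ if $q$ has at most linear growth.

We also note a representation formula. Let $h$ be harmonic in $\mathbb R^n_+$ and axially symmetric, with $-\partial_yh=ap\,u^{p-1}h$ and $|X|^a|h|\le C(1+|t|)$. The even extension of $h-\mathcal I[pu^{p-1}h]$ is harmonic in $\mathbb R^n\setminus\{0\}$. It has a removable singularity at the origin and decays at infinity, so it vanishes. Thus $\phi=r^ah(\cdot,0)$ satisfies
$$\phi=K*(pw^{p-1}\phi).\tag{5.1}$$

**Lemma 5.1.** *Let $w_0\in\mathcal F$ and $b_0=pw_0^{p-1}$. If $\phi\in L$ satisfies $\phi-\mathcal K(b_0\phi)\in\mathcal N$, and $\phi(t)\to0$ as $t\to-\infty$, then $\phi=0$.*

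*Proof.* Since $|w_0'|\le aw_0$, Lemma 2.5 applies to $b_0$ and to its reflection. So $1-\tau K_\pm*(b_0\,\cdot)$ is invertible on $L_\pm$ for $0\le\tau\le1$.

Split functions according to the sign of $t$. After the weight is removed, the off-diagonal blocks of convolution with $K_\pm$ are Hankel operators with integrable kernels, and hence are compact. The diagonal blocks of the two invertible operators are therefore Fredholm. Up to a compact operator, $1-\tau\mathcal K(b_0\,\cdot)$ on $L$ is the direct sum of two of these blocks. So it is Fredholm, and its index is zero by continuity in $\tau$.

The induced map $1-\mathcal K(b_0\,\cdot):L\to L/\mathcal N$ has index two. It is onto, because $L=L_++L_-$ and we can solve in each summand. Its kernel therefore has dimension two.

By (5.1), this kernel is spanned by the two functions in Theorem 2.1(c). Hence $\phi(\cdot+T)-\phi$ is a multiple of $w_0'$. It tends to zero at $-\infty$, so it vanishes. Then $\phi$ is periodic and tends to zero, so $\phi=0$. ∎

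*Proof of Theorem 1.4.* We may assume $0\in\Lambda$. Since $h/U\to0$ at each $P_j$, the function $h$ extends harmonically across the poles. It also extends smoothly across a removable endpoint. Thus $|h|\le C|X|^{-a}$.

We first prove that $h$ is axially symmetric. Fix a unit vector $e\in\mathbb R^{n-1}$, put $x_e=x\cdot e$, and let $h^e$ be the part of $h$ that is odd in $x_e$. By Lemma 2.2 and the strong maximum principle, $Y_0=-\partial_eU$ is a positive solution of the linearized equation on $\{x_e>0\}$. Let $Y_\infty$ be the corresponding solution obtained through the inversion, and put $Y=Y_0+Y_\infty$.

Near $P_j$, (1.2) gives $Y\ge c\,x_e|X-P_j|^{-n}$, while $|h^e|\le Cx_e$. Near $0$, the translates of $|X|^aU$ approach those of its Fowler datum in $C^2$, by (2.2), (3.6) and elliptic estimates. Theorem 2.1(c) then gives $Y\ge c\,x_e|X|^{-a-2}$, while $|h^e|\le Cx_e|X|^{-a-1}$. The same argument applies at $\infty$ if it is singular.

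For every $\varepsilon>0$, the function $\zeta=(h^e-\varepsilon Y)_+$ therefore vanishes near $\Lambda$ and on $\{x_e=0\}$. Pass to the ball, and test the equation for $h^e-\varepsilon Y$ with $\zeta$. Picone's inequality gives
$$\int Y^2|\nabla(\zeta/Y)|^2\le0 .$$
So $\zeta/Y$ is constant, and $\zeta=0$. Letting $\varepsilon\to0$, and repeating the argument for $-h$, gives $h^e=0$.

It remains to treat axially symmetric $h$. Its trace $\phi$ is bounded and tends to zero at $-\infty$. By (5.1), it satisfies $\phi=K*(b\phi)$ with $b=pw^{p-1}$. Let $w_0\in\mathcal F$ be the datum of $U$, and put $b_0=pw_0^{p-1}$. By (3.6), $(b-b_0)\phi\in L_+$. Lemma 2.5 provides $\chi\in H_+$ with
$$\chi=K_+*\big(b_0\chi+(b-b_0)\phi\big).$$
The difference $\phi-\chi$ satisfies the hypotheses of Lemma 5.1, so $\phi=\chi\in H_+$. Now (2.5) gives $\phi=K_+*(b\phi)$, and Lemma 2.5 gives $\phi=0$. Hence $h=\mathcal I[pu^{p-1}h]=0$. ∎
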